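\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\normal}{\mathsf{N}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FS}{\mathscr{L}}
\newcommand{\Falg}{\mathscr{F}^{\mathrm{alg}}}
\newcommand{\VAMP}{\mathscr{V}^{\mathrm{AMP}}_{1,\alpha}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\VV}{\boldsymbol{V}}
\newcommand{\GG}{\boldsymbol{G}}
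\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Parisi-type formula for\\ exceptional projections of a Gaussian point cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ standard Gaussian vectors in $\R^d$, with $n/d\to\alpha\in(0,\infty)$, efficient algorithms can find directions along which the data look non-Gaussian. Montanari and Zhou described the projections reached by message passing through a stochastic control problem. Their main theorem is a duality between this problem and an extended Parisi variational principle, whose order parameter may change sign. Its proof passes through a Hamilton--Jacobi--Bellman equation and delicate curvature estimates.

We give a short, self-contained proof that uses neither. To every control we attach an auxiliary diffusion, and one application of It\^o's formula writes the duality gap as the expectation of a non-negative random variable. The test function only needs to be Lipschitz. As a complement, we derive the achievability theorem of Montanari and Zhou from a single fixed-point iteration.
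\end{abstract}

\tableofcontents

\section{Introduction}

Consider i.i.d.\ points $\xx_1,\dots,\xx_n\sim\normal(0,I_d)$, stacked as the rows of $\XX\in\R^{n\times d}$, and let $n,d\to\infty$ with $n/d\to\alpha\in(0,\infty)$. For fixed $m$, write $\Falg_{m,\alpha}$ for the set of laws $P$ on $\R^m$ with the following property: some randomized polynomial-time algorithm maps $\XX$ to a matrix $\WW\in\R^{d\times m}$ such that
\[
\WW^\top\WW=I_m,\qquad \frac1n\sum_{i=1}^n\delta_{\WW^\top\xx_i}\to P\quad\text{weakly, in probability}.
\]
Sets of this kind originate in projection pursuit. Diaconis and Freedman \cite{DF84} explained why projections of high-dimensional data tend to look Gaussian, and Bickel, Kur and Nadler \cite{BKN18} showed that exceptional directions exist when $n$ and $d$ are proportional.

For $m=1$, maximizing $\int h\,\de P$ over this set corresponds to the random optimization problem
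\begin{equation}\label{eq:opt}
\text{maximize}\ \ \frac1n\sum_{i=1}^n h(\langle\ww,\xx_i\rangle),\qquad\text{subject to}\ \ \|\ww\|_2=1 .
\end{equation}
For instance, $h(z)=\min(z-\kappa,0)$ gives the spherical perceptron with margin $\kappa$.

Montanari and Zhou \cite{MZ24} showed that approximate message passing (AMP) attains in \eqref{eq:opt} the value of a control problem for a martingale $M$. Their main theorem \cite[Section 3.4]{MZ24} identifies the dual of this problem as the minimization of a Parisi functional. The functional is built from the solution $f$ of the Parisi PDE, with a coefficient $\mu(t)$ that is tied to the Lagrange multiplier $\gamma(t)$ by $\mu=\gamma'/\gamma^2$.

The difficulty is that $\mu$ can be negative and unbounded, and that $h$ is neither convex nor concave. In \cite[Sections 5--8]{MZ24}, the value function of the control problem is recovered from
\begin{equation}\label{eq:envelope}
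\inf_{x\in\R}\Big\{f(t,x)+\frac{\gamma(t)}2(z-x)^2\Big\}
\end{equation}
by means of a Hamilton--Jacobi--Bellman (HJB) equation. This requires two-sided bounds on $\partial_x^2f$, which are obtained from the Brascamp--Lieb inequality. The upper bound is lost when $\sup h''\ge\gamma(1)$, so that the PDE, the verification argument and the first variation each need a second treatment in that case.

The goal of this paper is to show that the infimum in \eqref{eq:envelope} never has to be taken. Given any controlled martingale $M$, we evaluate the expression in braces at $z=M_t$ and $x=X_t$, where
\begin{equation}\label{eq:aux}
\de X_t=\frac{\mu(t)}2\Big(\partial_xf(t,X_t)+\gamma(t)(M_t-X_t)\Big)\de t+\de B_t .
\end{equation}
With this drift, all terms that contain $\mu$ cancel in It\^o's formula. Neither the sign of $\mu$ nor the curvature of $f$ plays a role.

Our contributions, stated formally in Section \ref{sec:main}, are the following.
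\begin{enumerate}
\item We prove the main theorem of \cite{MZ24} in full, namely the variational formula, weak duality and strong duality (Theorem \ref{thm:main}). There is no case distinction on $h$, and the hypotheses that $h$ be $C^2$ and bounded above are removed. In particular, the perceptron is covered.
\item We prove all that is needed about the PDE (Theorem \ref{thm:pde}). This amounts to well-posedness and smoothness before the terminal time. Both theorems use only textbook stochastic calculus and heat kernel estimates.
\item Independently, we give a short proof of the inner bound on $\Falg_{m,\alpha}$ from \cite{MZ24}, which gives the control problem its algorithmic meaning (Theorem \ref{thm:inner}). Like the original, this proof relies on the state evolution of AMP. It dispenses with the incremental stage of the algorithm.
\end{enumerate}

Section \ref{sec:duality} deduces Theorem \ref{thm:main} from Theorem \ref{thm:pde} and two propositions. These ingredients are established in Sections \ref{sec:pde} and \ref{sec:verification}. Section \ref{sec:amp} treats the inner bound and is not used elsewhere.

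\subsection*{Related work}

Incremental AMP is due to Montanari \cite{Mon19}. The passage from a martingale control problem to a Parisi formula through an HJB equation was developed by El Alaoui, Montanari and Sellke \cite{AMS21}. Montanari and Zhou \cite{MZ26} have since extended their results to multi-index models. Huang, Sellke and Sun \cite{HSS26} characterize the projections reached by Lipschitz algorithms through a related control problem. Mourrat \cite{Mou23} rewrites the classical Parisi formula as a supremum over martingales. Envelopes like \eqref{eq:envelope} also solve HJB equations in semimartingale transport \cite{HLM26}.

Several of our ingredients are borrowed. The expression in \eqref{eq:envelope}, the optimal control \eqref{eq:control} and the relation \eqref{eq:MX} come from \cite{MZ24}. The diffusion \eqref{eq:sde} is that of Auffinger and Chen \cite{AC15}, who also gave an exact formula for the gap in their drift control problem \cite{AC17}. Jagannath and Tobasco \cite[Lemma 14]{JT16} compare two solutions of the Parisi PDE along a diffusion driven by the average of their gradients, and Section \ref{sec:pde} follows their approach. The step that we believe to be new is to apply such a comparison to $f$ and the \emph{random} parabola $x\mapsto-\gamma(t)(M_t-x)^2/2$. This produces \eqref{eq:aux}.

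\subsection*{Notations}

Boldface is reserved for arrays whose size grows with $n$. We write $J_F$ for the Jacobian of $F$, $\preceq$ for the semidefinite order, and $\|\cdot\|_\infty$ for the supremum norm. The heat semigroup is $\sP_sw(x)=\E[w(x+\sqrt s\,G)]$, with $G\sim\normal(0,1)$. We abbreviate $f(t,\cdot)$ to $f(t)$. Constants $C$ may change from line to line.

\section{Main results}\label{sec:main}

Section \ref{sec:control} recalls the control problem of \cite{MZ24} for $m=1$, and Section \ref{sec:parisi} states its dual characterization. The inner bound appears in Section \ref{sec:feasible}. Throughout, $h:\R\to\R$ is $K$-Lipschitz.

\subsection{The stochastic optimal control problem}\label{sec:control}

Fix $q\in[0,1)$. Let $v\sim\normal(0,q)$, let $B$ be an independent standard Brownian motion, and let $(\mathcal F_t)$ be the augmented filtration generated by $v$ and $B$. A \emph{control} is a pair $\pi=(F,\phi)$, where $F:\R\to\R$ is Borel with $\E[F(v)^2]<\infty$, and $\phi$ is progressively measurable with $\E\int_q^1\phi_t^2\,\de t<\infty$. It defines the martingale
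\[
M^\pi_t=v+\frac1\alpha F(v)+\int_q^t(1+\phi_s)\,\de B_s,\qquad t\in[q,1].
\]
The control is \emph{feasible} if $F$ is differentiable and
\[
\E[F(v)^2]=\alpha q,\qquad \E[F'(v)^2]\le\alpha,\qquad \sup_{t\in[q,1]}\E[\phi_t^2]\le\frac1\alpha .
\]
The value of the problem is $\VAMP(q,h)=\sup\{\E[h(M_1^\pi)]:\pi\text{ feasible}\}$. For a continuous function $\gamma$ on $[0,1]$, we introduce the penalty and the Lagrangian
\begin{align*}
\sR(\gamma,\pi)&=\frac{\gamma(q)}{2\alpha}\Big(\frac1\alpha\E[F(v)^2]-q\Big)+\frac12\int_q^1\gamma(t)\Big(\E[\phi_t^2]-\frac1\alpha\Big)\de t,\\
\sL(\gamma,\pi)&=\E[h(M_1^\pi)]-\sR(\gamma,\pi).
\end{align*}
For $\gamma>0$, a function with $\E[F(v)^2]=\infty$ would give the penalized objective the value $-\infty$, so nothing is lost by excluding it.

\subsection{Extended Parisi variational principle}\label{sec:parisi}

\begin{defn}[Order parameters]\label{def:space}
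The space $\FS$ consists of the pairs $(\mu,c)\in L^1[0,1]\times\R_{>0}$ such that $\mu\in L^\infty[0,T]$ for every $T<1$, and
\[
\frac1{\gamma(t)}:=c+\int_t^1\mu(s)\,\de s>0\qquad\text{for all }t\in[0,1].
\]
The subset $\FS(q)$ is defined by requiring $\mu=0$ on $[0,q]$. We write $(\mu_j,c_j)\to(\mu,c)$ if $c_j\to c$, $\mu_j\to\mu$ in $L^1$, and $\sup_j\|\mu_j\|_{L^\infty[0,T]}<\infty$ for every $T<1$.
\end{defn}

The function $\gamma$ is absolutely continuous and bounded away from zero. It determines the pair through $\mu=\gamma'/\gamma^2$ and $c=1/\gamma(1)$. The Parisi PDE is
\begin{equation}\label{eq:pde}
\begin{split}
&\partial_tf+\frac12\mu(t)(\partial_xf)^2+\frac12\partial_x^2f=0,\\
&f(1,x)=g_c(x):=\sup_{z\in\R}\Big\{h(z)-\frac{(z-x)^2}{2c}\Big\}.
\end{split}
\end{equation}
As in \cite{JT16}, a \emph{weak solution} is a continuous function on $[0,1]\times\R$ that has a bounded weak derivative $\partial_xf$, takes the terminal value, and satisfies the equation in the sense of distributions.

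\begin{thm}[Well-posedness]\label{thm:pde}
For $(\mu,c)\in\FS$, Eq.~\eqref{eq:pde} has a unique weak solution $f_\mu$, and $|\partial_xf_\mu|\le K$. Moreover, for all $T<1$ and $k\ge1$:
\begin{itemize}
\item[$(a)$] $\partial_x^kf_\mu$ is bounded and Lipschitz on $[0,T]\times\R$.
\item[$(b)$] If $(\mu_j,c_j)\to(\mu,c)$, then $f_{\mu_j}\to f_\mu$ uniformly on $[0,1]\times\R$, and $\partial_x^kf_{\mu_j}\to\partial_x^kf_\mu$ uniformly on $[0,T]\times\R$.
\end{itemize}
\end{thm}

The dependence of $f_\mu$ on $c$ is left implicit. We can now define the Parisi functional
\[
\sF(\mu,c)=f_\mu(0,0)+\frac1{2\alpha}\int_0^1\gamma(t)\,\de t .
\]
For $(\mu,c)\in\FS(q)$, consider also the SDE
\begin{equation}\label{eq:sde}
\de X_t=\mu(t)\,\partial_xf_\mu(t,X_t)\,\de t+\de B_t,\qquad X_q=v .
\end{equation}
By Theorem \ref{thm:pde}, it has a unique strong solution on $[q,1)$. The \emph{Parisi control} $\pi^\gamma=(F,\phi)$ is
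\begin{equation}\label{eq:control}
F(x)=\frac{\alpha}{\gamma(q)}\partial_xf_\mu(q,x),\qquad \phi_t=\frac1{\gamma(t)}\partial_x^2f_\mu(t,X_t)\quad(q\le t<1).
\end{equation}
The value of $\phi$ at $t=1$ affects no integral, and we set $\phi_1=\alpha^{-1/2}$.

The next statement is the main theorem of \cite{MZ24}, where $h$ is additionally assumed to be $C^2$ and bounded above.

\begin{thm}\label{thm:main}
Let $h$ be Lipschitz and $q\in[0,1)$.
\begin{itemize}
\item[$(a)$] \emph{Variational formula.} For every $(\mu,c)\in\FS(q)$, we have $\sF(\mu,c)=\sup_\pi\sL(\gamma,\pi)$, where the supremum is over all controls.
\item[$(b)$] \emph{Weak duality.} $\VAMP(q,h)\le\inf_{(\mu,c)\in\FS(q)}\sF(\mu,c)$.
\item[$(c)$] \emph{Strong duality.} Suppose that $(\mu_*,c_*)$ minimizes $\sF$ over $\FS(q)$, and let $\pi^*=(F^*,\phi^*)$ be its Parisi control. Then $\pi^*$ is feasible, with
\begin{equation}\label{eq:saturate}
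\E[F^*(v)^2]=\alpha q,\qquad \E[(F^*)'(v)^2]=\alpha,\qquad \E[(\phi^*_t)^2]=\frac1\alpha\quad\text{for all }t\in[q,1],
\end{equation}
and
\[
\sF(\mu_*,c_*)=\E\big[h(M_1^{\pi^*})\big]=\VAMP(q,h).
\]
\end{itemize}
\end{thm}

As in \cite{MZ24}, the existence of a minimizer is a hypothesis of part $(c)$.

\begin{rem}[Computing the optimal control]
The statement in \cite{MZ24} adds, without a formal complexity model, that $\pi^*$ can be computed efficiently from $(\mu_*,c_*)$. Here $\pi^*$ is always given by the explicit feedback formula \eqref{eq:control}, which involves one scalar PDE and one scalar SDE and does not depend on $n$ or $d$. Section \ref{sec:pde} approximates $f_\mu$ and its derivatives by a recursion of one-dimensional Gaussian integrals. Only times $t\le T<1$, where the coefficients are Lipschitz in $x$, are needed: by \eqref{eq:saturate}, setting $\phi^*=0$ after time $T$ lowers the value by at most $K\sqrt{(1-T)/\alpha}$.
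\end{rem}

\subsection{Computationally feasible distributions}\label{sec:feasible}

The following is the achievability theorem of \cite[Section 3.2]{MZ24}.

\begin{thm}[Inner bound]\label{thm:inner}
Let $V\sim\normal(0,Q)$ with $0\preceq Q\preceq I_m$, and let $B$ be an independent standard Brownian motion in $\R^m$. Let $F:\R^m\to\R^m$ be differentiable, and suppose that, for some $S\succ0$,
\[
\E[F(V)F(V)^\top]=\alpha Q,\qquad \E[J_F(V)^\top SJ_F(V)]\preceq\alpha S .
\]
Let $Q(\cdot)\in L^2([0,1];\R^{m\times m})$ satisfy $\int_0^1Q(t)Q(t)^\top\de t=I_m-Q$. Let $\Phi_t\in\R^{m\times m}$ be progressively measurable for the filtration of $V$ and $B$, with $\E[\Phi_t\Phi_t^\top]\preceq I_m/\alpha$ for all $t$. Then $\Falg_{m,\alpha}$ contains the law of
\[
U=V+\frac1\alpha F(V)+\int_0^1Q(t)(I_m+\Phi_t)\,\de B_t .
\]
\end{thm}

\section{Duality and Parisi formula: Proof of Theorem \ref{thm:main}}\label{sec:duality}

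Besides Theorem \ref{thm:pde}, we use two propositions, both proved in Section \ref{sec:verification}.

\begin{prop}[Upper bound]\label{prop:upper}
For every $(\mu,c)\in\FS(q)$ and every control $\pi$, we have $\sL(\gamma,\pi)\le\sF(\mu,c)$.
\end{prop}

\begin{prop}[The Parisi control]\label{prop:control}
Let $(\mu,c)\in\FS(q)$ and $\pi^\gamma=(F,\phi)$.
\begin{itemize}
\item[(i)] $\alpha^{-2}\E[F(v)^2]+\E\int_q^1\phi_t^2\,\de t\le(K/\min\gamma)^2$. In particular, $\pi^\gamma$ is a control.
\item[(ii)] If $\gamma$ is constant near $t=1$, then $\sL(\gamma,\pi^\gamma)=\sF(\mu,c)$.
\item[(iii)] If $(\mu_j,c_j)\to(\mu,c)$ in $\FS(q)$, with Parisi controls $(F_j,\phi^j)$, then $F_j\to F$ uniformly on $\R$, and $\phi^j\to\phi$ uniformly on $[q,T]\times\Omega$ for every $T<1$.
\end{itemize}
\end{prop}

One approximating sequence serves for both $(a)$ and $(c)$. Call $\delta:[0,1]\to\R$ a \emph{direction} if it is Lipschitz, constant on $[0,q]$, and constant near $1$. Given $(\mu,c)\in\FS(q)$ and a direction $\delta$, choose $T_j\in(q,1)$ with $T_j\to1$ and $\int_{T_j}^1|\gamma'|\le j^{-2}$, and put
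\[
\gamma_j(t)=\gamma(t\wedge T_j)+\frac{\delta(t)}j .
\]
For large $j$ this function is positive, and the corresponding $(\mu_j,c_j)$ lies in $\FS(q)$. Since $\mu_j=(\gamma'\mathbf 1_{[0,T_j]}+\delta'/j)/\gamma_j^2$, we have $(\mu_j,c_j)\to(\mu,c)$. Hence $\sF(\mu_j,c_j)\to\sF(\mu,c)$ by Theorem \ref{thm:pde}.

Let $\pi_j=(F_j,\phi^j)$ be the Parisi control of $\gamma_j$. By Proposition \ref{prop:control}(i), the linear functionals $\sR(\cdot,\pi_j)$ are bounded for the supremum norm, uniformly in $j$. Further, $\|\gamma_j-\gamma-\delta/j\|_\infty\le j^{-2}$, and $\gamma_j$ is constant near $1$. Proposition \ref{prop:control}(ii) therefore gives
\begin{equation}\label{eq:expand}
\sL(\gamma,\pi_j)=\sL(\gamma_j,\pi_j)+\sR(\gamma_j-\gamma,\pi_j)=\sF(\mu_j,c_j)+\frac1j\sR(\delta,\pi_j)+O(j^{-2}).
\end{equation}
In particular,
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\sL(\gamma,\pi_j)=\sF(\mu,c).
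\end{equation}

\medskip\noindent\textbf{Proof of $(a)$: Variational formula.} Combine Proposition \ref{prop:upper} with \eqref{eq:limit} for $\delta=0$.

\medskip\noindent\textbf{Proof of $(b)$: Weak duality.} If $\pi$ is feasible, then $\sR(\gamma,\pi)\le0$. Thus $\E[h(M_1^\pi)]\le\sL(\gamma,\pi)\le\sF(\mu,c)$ for all $(\mu,c)\in\FS(q)$.

\medskip\noindent\textbf{Proof of $(c)$: Strong duality.} Take $(\mu,c)=(\mu_*,c_*)$ in the construction above. Proposition \ref{prop:upper} and minimality give $\sL(\gamma,\pi_j)\le\sF(\mu,c)\le\sF(\mu_j,c_j)$. By \eqref{eq:expand},
\begin{equation}\label{eq:foc}
\limsup_{j\to\infty}\sR(\delta,\pi_j)\le0 .
\end{equation}

Suppose first that $\delta$ vanishes near $1$. Then $\sR(\delta,\pi_j)\to\sR(\delta,\pi^*)$ by Proposition \ref{prop:control}(iii), so $\sR(\delta,\pi^*)\le0$. The same applies to $-\delta$, whence $\sR(\delta,\pi^*)=0$. The map $t\mapsto\E[(\phi_t^*)^2]$ is continuous on $[q,1)$ by Theorem \ref{thm:pde}$(a)$. Letting $\delta$ range over $C_c^\infty(q,1)$ shows that it is identically $1/\alpha$. A direction with $\delta(q)=1$ then gives $\E[F^*(v)^2]=\alpha q$. Finally, $F^*$ is smooth and $(F^*)'(v)=\alpha\phi^*_q$, so $\E[(F^*)'(v)^2]=\alpha$. This proves \eqref{eq:saturate}. Consequently $\pi^*$ is feasible and $\sR(\gamma,\pi^*)=0$.

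Now take $\delta\equiv1$, and fix $T\in(q,1)$. By Proposition \ref{prop:control}(iii) and \eqref{eq:saturate}, the first term of $\sR(1,\pi_j)$ and the integral over $[q,T]$ both tend to zero. What remains of \eqref{eq:foc} is
\[
\limsup_{j\to\infty}\E\int_T^1(\phi^j_t)^2\,\de t\le\frac{1-T}\alpha .
\]
It follows that $\limsup_j\E\int_q^1(\phi^j_t-\phi_t^*)^2\,\de t\le4(1-T)/\alpha$. As $T$ is arbitrary, $\phi^j\to\phi^*$ in $L^2([q,1]\times\Omega)$, and so $M_1^{\pi_j}\to M_1^{\pi^*}$ in $L^2$. Passing to the limit in \eqref{eq:limit},
\[
\sF(\mu_*,c_*)=\sL(\gamma,\pi^*)=\E\big[h(M_1^{\pi^*})\big]\le\VAMP(q,h).
\]
Part $(b)$ gives the opposite inequality.\qed

\section{Solving the Parisi PDE}\label{sec:pde}

This section proves Theorem \ref{thm:pde}. Here $\mu$ may be any integrable function that is bounded on each $[0,T]$, $T<1$. Since $h$ is $K$-Lipschitz,
\[
g_c(x)=\max_{|p|\le2K}\Big\{h(x+cp)-\frac{cp^2}2\Big\}.
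\]
Hence the supremum in \eqref{eq:pde} is attained, $g_c$ is $K$-Lipschitz, and $\|g_c-g_{\tilde c}\|_\infty\le4K^2|c-\tilde c|$.

\subsection{Regularity}\label{sec:reg}

Let $f$ be any weak solution and $u=\partial_xf$. For $t\le T\le1$ we have Duhamel's formula
\begin{equation}\label{eq:duhamel}
f(t)=\sP_{T-t}f(T)+\frac12\int_t^T\mu(s)\,\sP_{s-t}\big(u(s)^2\big)\,\de s .
\end{equation}
Indeed, the difference of the two sides solves the backward heat equation, grows at most linearly, and vanishes at time $T$.

For $r\in\{0,\frac12,1,\frac32,\dots\}$, let $\|w\|_r$ be the sum of the supremum norms of $w,\dots,w^{(\lfloor r\rfloor)}$, plus the $\frac12$-H\"older seminorm of $w^{(\lfloor r\rfloor)}$ if $r$ is not an integer. We use the standard estimates, valid for $0<s\le1$,
\[
\|w^2\|_r\le C_r\|w\|_r^2,\qquad \|\sP_sw\|_{r+1/2}\le C_rs^{-1/4}\|w\|_r,\qquad \|\partial_x\sP_sw\|_{r+1/2}\le C_rs^{-3/4}\|w\|_r .
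\]
Differentiate \eqref{eq:duhamel} in $x$. As $s^{-3/4}$ is integrable, we get for $t<T<1$
\[
\|u(t)\|_{r+1/2}\le C_r(T-t)^{-1/4}\|u(T)\|_r+C_r\|\mu\|_{L^\infty[0,T]}\sup_{s\le T}\|u(s)\|_r^2 .
\]
Start from $r=0$ and iterate, shortening the time interval slightly at each step. For all $r$ and $T<1$, this yields
\begin{equation}\label{eq:smooth}
\sup_{t\le T}\|u(t)\|_r\le C,
\end{equation}
where $C$ depends only on $r$, $T$, and upper bounds for $\|u\|_\infty$ and $\|\mu\|_{L^\infty[0,(1+T)/2]}$.

Since $f$ is continuous, \eqref{eq:smooth} and the Arzel\`a--Ascoli theorem show that all its $x$-derivatives are jointly continuous for $t<1$. By the equation, for each $k\ge0$ we then have $\partial_t\partial_x^kf=\mu(t)a_k+b_k$, with $a_k,b_k$ bounded and continuous on $[0,T]\times\R$. This proves part $(a)$. It also shows that It\^o's formula applies to $f$ and $u$ on $[0,T]$: mollify in $t$, and note that the time derivatives converge boundedly at every Lebesgue point of $\mu$.

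\subsection{Stability, uniqueness and existence}

We argue as in \cite[Lemma 14]{JT16}. Let $f,\tilde f$ be weak solutions for $(\mu,c)$ and $(\tilde\mu,\tilde c)$, with $x$-derivatives $u,\tilde u$. The difference $w=f-\tilde f$ satisfies
\[
\partial_tw+\frac\mu2(u+\tilde u)\,\partial_xw+\frac12\partial_x^2w=-\frac12(\mu-\tilde\mu)\,\tilde u^2 .
\]
Let $\de Y_s=\frac12\mu(s)(u+\tilde u)(s,Y_s)\,\de s+\de B_s$, with $Y_t=x$. The drift is Lipschitz in space on each $[t,T]$, $T<1$, and is bounded by $C|\mu(s)|$. So $Y$ exists and extends continuously to time $1$. It\^o's formula on $[t,T]$, followed by $T\uparrow1$, gives
\[
w(t,x)=\E[w(1,Y_1)]+\frac12\E\int_t^1(\mu-\tilde\mu)(s)\,\tilde u(s,Y_s)^2\,\de s .
\]
Therefore
\begin{equation}\label{eq:stability}
\|f-\tilde f\|_\infty\le4K^2|c-\tilde c|+\frac12\|\tilde u\|_\infty^2\|\mu-\tilde\mu\|_{L^1},
\end{equation}
which implies uniqueness.

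If $\mu$ is a step function, the Cole--Hopf transform provides a solution. Working backwards from $g_c$, on an interval with right endpoint $s$ where $\mu=a$, set
\[
f(t)=\frac1a\log\sP_{s-t}\,e^{af(s)}\quad\text{if }a\ne0,\qquad f(t)=\sP_{s-t}f(s)\quad\text{if }a=0 .
\]
For either sign of $a$, the map $f(s)\mapsto f(t)$ is monotone and commutes with translations and with adding constants. Thus every $f(t)$ is $K$-Lipschitz.

For general $\mu$, let $\mu_j$ be the step function obtained by averaging $\mu$ over the dyadic intervals of length $2^{-j}$, and let $f_j$ be the corresponding solution. Then $\mu_j\to\mu$ in $L^1$, and the $\mu_j$ are uniformly bounded on each $[0,T]$. By \eqref{eq:stability}, $(f_j)$ is uniformly Cauchy. By \eqref{eq:smooth} and repeated use of Landau's inequality $\|w'\|_\infty^2\le4\|w\|_\infty\|w''\|_\infty$, so is $(\partial_x^kf_j)$ on $[0,T]\times\R$, for every $k$. The limit is therefore a weak solution with $|\partial_xf|\le K$.

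The same three estimates, applied to $f_{\mu_j}-f_\mu$ for any sequence $(\mu_j,c_j)\to(\mu,c)$, prove part $(b)$.\qed

\section{Verification argument}\label{sec:verification}

Fix $(\mu,c)\in\FS(q)$, and write $f=f_\mu$ and $u=\partial_xf$.

\subsection{Proof of Proposition \ref{prop:upper}}

Let $\pi=(F,\phi)$ be any control, and $M=M^\pi$. Define $X$ by \eqref{eq:aux}, that is,
\begin{equation}\label{eq:aux2}
\de X_t=\frac{\mu(t)}2(u_t+p_t)\,\de t+\de B_t,\qquad X_q=v,
\end{equation}
where $u_t:=u(t,X_t)$ and $p_t:=\gamma(t)(M_t-X_t)$. For each sample path, this is an ODE for $X-B$ whose right side is Lipschitz in the unknown on every $[q,T]$, $T<1$. It has a unique solution on $[q,1)$, which is adapted. The drift is at most $C|\mu(t)|(1+|M_t|+|X_t|)$ in absolute value, and $\mu\in L^1$. By the inequalities of Gr\"onwall and Doob, $\sup_t|X_t|\in L^2$, and $X$ extends continuously to $t=1$.

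We have $\de(M_t-X_t)=\phi_t\,\de B_t-\frac\mu2(u_t+p_t)\,\de t$. Using the PDE in the first line below, and $\gamma'=\mu\gamma^2$ in the second, It\^o's formula gives
\begin{align*}
\de f(t,X_t)&=\Big[-\frac\mu2u_t^2+\frac\mu2u_t(u_t+p_t)\Big]\de t+u_t\,\de B_t,\\
\de\Big(\frac\gamma2(M_t-X_t)^2\Big)&=\Big[\frac\mu2p_t^2-\frac\mu2p_t(u_t+p_t)\Big]\de t+\frac\gamma2\phi_t^2\,\de t+p_t\phi_t\,\de B_t .
\end{align*}
The two square brackets equal $\mu u_tp_t/2$ and $-\mu u_tp_t/2$, so they cancel. Hence
\[
N_t=f(t,X_t)+\frac{\gamma(t)}2(M_t-X_t)^2-\frac12\int_q^t\gamma(s)\phi_s^2\,\de s
\]
is a local martingale on $[q,1)$. It is continuous on $[q,1]$, and $\sup_t|N_t|$ is integrable. By dominated convergence, $\E[N_q]=\E[N_1]$.

Since $\mu=0$ on $[0,q]$, Eq.~\eqref{eq:duhamel} gives $\E[f(q,v)]=f(0,0)$. Thus $\E[N_q]=\E[N_1]$ reads
\[
f(0,0)+\frac{\gamma(q)}{2\alpha^2}\E[F(v)^2]+\frac12\int_q^1\gamma(t)\E[\phi_t^2]\,\de t=\E\Big[g_c(X_1)+\frac{(M_1-X_1)^2}{2c}\Big].
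\]
The left side is $\sF(\mu,c)+\sR(\gamma,\pi)$, because $\int_0^1\gamma=q\gamma(q)+\int_q^1\gamma$. Subtracting $\E[h(M_1)]$, we arrive at the identity
\begin{equation}\label{eq:gap}
\sF(\mu,c)-\sL(\gamma,\pi)=\E\Big[g_c(X_1)+\frac{(M_1-X_1)^2}{2c}-h(M_1)\Big].
\end{equation}
The random variable on the right is non-negative by the definition of $g_c$.\qed

\subsection{Proof of Proposition \ref{prop:control}}

Now let $X$ solve \eqref{eq:sde}, let $\pi^\gamma=(F,\phi)$, and again write $u_t=u(t,X_t)$.

\medskip\noindent\textbf{Proof of (i).} Differentiating the PDE gives $\partial_tu+\mu u\,\partial_xu+\frac12\partial_x^2u=0$. By It\^o's formula, $\de u_t=\gamma(t)\phi_t\,\de B_t$. Hence, for every $T<1$,
\[
\frac{\gamma(q)^2}{\alpha^2}\E[F(v)^2]+\E\int_q^T\gamma(t)^2\phi_t^2\,\de t=\E[u_T^2]\le K^2 .
\]

\medskip\noindent\textbf{Proof of (ii).} Since $(1/\gamma)'=-\mu$, we have $\de(X_t+u_t/\gamma(t))=(1+\phi_t)\,\de B_t$. The initial value of this process is $v+F(v)/\alpha$. Therefore $M=M^{\pi^\gamma}$ satisfies
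\begin{equation}\label{eq:MX}
M_t=X_t+\frac{u_t}{\gamma(t)},\qquad q\le t<1 .
\end{equation}
In other words, $p_t=u_t$. So $X$ is also the solution of \eqref{eq:aux2} for the control $\pi^\gamma$. By \eqref{eq:gap}, it suffices to show that $z=M_1$ attains the supremum that defines $g_c(X_1)$.

As $\mu=0$ near $1$, for $t$ close to $1$ we have $X_1=X_t+B_1-B_t$ and $u(t,\cdot)=\sP_{1-t}g_c'$. Thus $X_1$ has a density, and the Lipschitz function $g_c$ is almost surely differentiable at $X_1$. Moreover, $u_t=\E[g_c'(X_1)\mid\mathcal F_t]\to g_c'(X_1)$ as $t\uparrow1$, by martingale convergence. Eq.~\eqref{eq:MX} now gives $M_1=X_1+cg_c'(X_1)$.

On the other hand, suppose that $g_c$ is differentiable at $x$, and let $z$ attain the supremum that defines $g_c(x)$. The function $y\mapsto g_c(y)+(z-y)^2/(2c)$ is at least $h(z)$, with equality at $y=x$. Its derivative vanishes there, so $z=x+cg_c'(x)$. For $x=X_1$, this is $z=M_1$.

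\medskip\noindent\textbf{Proof of (iii).} Let $X^j$ solve \eqref{eq:sde} for $(\mu_j,c_j)$. With suprema taken over $[q,T]\times\R$, we have for $t\le T$
\[
|X^j_t-X_t|\le K\|\mu_j-\mu\|_{L^1}+\|\mu\|_{L^1}\sup|\partial_xf_{\mu_j}-u|+\sup|\partial_xu|\int_q^t|\mu(s)|\,|X^j_s-X_s|\,\de s .
\]
By Theorem \ref{thm:pde} and Gr\"onwall's inequality, $X^j\to X$ uniformly on $[q,T]\times\Omega$. Also $\gamma_j\to\gamma$ uniformly. The claim follows from \eqref{eq:control} and Theorem \ref{thm:pde} with $k=1,2$.\qed

\medskip
The proof of Theorem \ref{thm:main} is now complete.

\section{One-stage AMP algorithm: Proof of Theorem \ref{thm:inner}}\label{sec:amp}

The algorithm of \cite{MZ24} has a fixed-point stage and an incremental stage. We use only a fixed-point iteration, run in a higher dimension, with one block of coordinates for each Brownian increment. Adaptedness makes the Jacobian of the non-linearity triangular, and this forces the iteration to contract.

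As in \cite{MZ24}, we use that $\Falg_{m,\alpha}$ is closed under weak limits, by switching between algorithms slowly enough as $n$ grows. For any fixed accuracy, our algorithm performs a bounded number of multiplications of a vector by $\XX$ or $\XX^\top$.

\subsection{Fixed-point AMP}

Let $Z\sim\normal(0,I_k)$, and let $H:\R^k\to\R^k$ be smooth and bounded, with bounded derivatives. Define
\[
\Sigma=I_k-\alpha\E[H(Z)H(Z)^\top],\qquad \cT_H(\Delta)=\alpha\E[J_H(Z)\,\Delta\,J_H(Z)^\top].
\]

\begin{lem}\label{lem:fixed}
If $\Sigma\succ0$, and $\cT_H(\Gamma)\prec\Gamma$ for some $\Gamma\succ0$, then $\Law(Z+H(Z))\in\Falg_{k,\alpha}$.
\end{lem}

\begin{proof}
Let $\VV^0\in\R^{n\times k}$ and $\boldsymbol\Xi\in\R^{d\times k}$ have i.i.d.\ rows with laws $\normal(0,I_k)$ and $\normal(0,\Sigma)$, independently of each other and of $\XX$. With $\GG^0=0$ and $H$ acting on rows, iterate
\[
\GG^{t+1}=\frac{\XX^\top H(\VV^t)}{\sqrt d}-\alpha\,\GG^t\,\E[J_H(Z)]^\top+\boldsymbol\Xi,\qquad
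\VV^{t+1}=\frac{\XX\GG^{t+1}}{\sqrt d}-H(\VV^t).
\]
For this iteration, the state evolution theorem (\cite{JM13}, see also \cite{CMW20}) states the following. For fixed $t$, the empirical law of the rows of $(\VV^0,\dots,\VV^t)$ converges weakly, in probability, to that of a centered Gaussian vector $(Z^0,\dots,Z^t)$. Here $Z^0\sim\normal(0,I_k)$ is independent of the other components, and, with the limit taken in probability,
\begin{equation}\label{eq:se}
\E[Z^{s+1}(Z^{t+1})^\top]=\lim_{n\to\infty}\frac1d(\GG^{s+1})^\top\GG^{t+1}=\Sigma+\alpha\E[H(Z^s)H(Z^t)^\top].
\end{equation}
By the choice of $\Sigma$, every $Z^t$ is standard Gaussian, which is why the coefficient $\E[J_H(Z)]$ does not depend on $t$. The output $\WW=\GG^t((\GG^t)^\top\GG^t)^{-1/2}$ thus realizes the law of $Z^t+H(Z^{t-1})$. In the spirit of \cite{Bol14}, it remains to show that $\Delta_t:=\operatorname{Cov}(Z^t-Z^{t-1})\to0$.

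The matrix $C_t=\E[Z^t(Z^{t-1})^\top]$ is symmetric. Indeed, $C_1=0$, and if $C_t$ is symmetric then $(Z^t,Z^{t-1})$ is exchangeable, so $C_{t+1}$ is symmetric by \eqref{eq:se}. We claim that, for every smooth Lipschitz $\psi:\R^k\to\R$,
\begin{equation}\label{eq:hermite}
\E\big[(\psi(Z^t)-\psi(Z^{t-1}))^2\big]\le\E\big[\langle\nabla\psi(Z),\Delta_t\nabla\psi(Z)\rangle\big].
\end{equation}
Rotate the coordinates so that $C_t=\diag(\rho_i)$, and note that $\Delta_t=2(I_k-C_t)$. If $a_\nu$ are the coefficients of $\psi$ in the orthonormal Hermite basis, the two sides of \eqref{eq:hermite} are
\[
2\sum_\nu a_\nu^2\Big(1-\prod_i\rho_i^{\nu_i}\Big)\qquad\text{and}\qquad2\sum_\nu a_\nu^2\sum_i\nu_i(1-\rho_i).
\]
The claim follows from $1-xy\le(1-x)+(1-y)$ for $x,y\in[-1,1]$.

By \eqref{eq:se}, $\Delta_{t+1}$ is $\alpha$ times the second moment matrix of $H(Z^t)-H(Z^{t-1})$. Applying \eqref{eq:hermite} to $\psi=\langle\beta,H\rangle$ for all $\beta\in\R^k$ gives $\Delta_{t+1}\preceq\cT_H(\Delta_t)$. The map $\cT_H$ is linear and monotone, and $\cT_H(\Gamma)\preceq\theta\Gamma$ for some $\theta\in(0,1)$. Hence $\Delta_t\preceq C\theta^t\Gamma\to0$.
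\end{proof}

\subsection{Reduction to a triangular non-linearity}

We first make three modifications, each of which changes $U$ by an arbitrarily small amount in $L^2$.

\medskip\noindent\textbf{The initial block.} Write $V=A_0Z_0$, with $Z_0\sim\normal(0,I_r)$ and $A_0\in\R^{m\times r}$ injective. If $Q=0$, omit this block. The condition on $\E[F(V)F(V)^\top]$ and the continuity of $F$ force $F(A_0z)$ to lie in the range of $A_0$. So $F(A_0z)=\alpha A_0H_0(z)$ for a differentiable map $H_0$. With $S_0=A_0^\top SA_0\succ0$, the hypotheses give
\begin{equation}\label{eq:block0}
\alpha\E[H_0(Z_0)H_0(Z_0)^\top]\preceq I_r,\qquad \alpha\E[J_{H_0}(Z_0)^\top S_0J_{H_0}(Z_0)]\preceq S_0 .
\end{equation}
Being everywhere differentiable with square-integrable Jacobian, $H_0$ is locally absolutely continuous on almost every line. It therefore lies in the Gaussian Sobolev space $W^{1,2}$, in which $C_c^\infty$ is dense. After multiplying by $1-\varepsilon$ and approximating, we may assume that $H_0\in C_c^\infty$ and that both inequalities in \eqref{eq:block0} are strict.

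Then, for some $\theta<1$, we have $\Tr(S_0\cT_{H_0}(\Delta))\le\theta\Tr(S_0\Delta)$ for all $\Delta\succeq0$. So the series $\Gamma_0=\sum_{t\ge0}\cT_{H_0}^t(I_r)$ converges, and $\cT_{H_0}(\Gamma_0)=\Gamma_0-I_r\prec\Gamma_0$.

\medskip\noindent\textbf{Discretization.} Let $T$ be a large power of $2$. For $1\le j\le T$, let $E_j=[(j-1)/T,j/T)$ and
\[
Z_j=\sqrt T\int_{E_j}\de B_t,\qquad A_j=\sqrt T\int_{E_j}Q(t)\,\de t,\qquad \Psi_j=\E\Big[T\int_{E_j}\Phi_t\,\de t\,\Big|\,Z_0,\dots,Z_{j-1}\Big].
\]
By Jensen's inequality, $\alpha\E[\Psi_j\Psi_j^\top]\preceq I_m$. The process equal to $\Psi_j$ on $E_j$ is the orthogonal projection of $\Phi$ onto the step processes whose value on $E_j$ is a function of $Z_0,\dots,Z_{j-1}$. These spaces increase with $T$. Their union is dense among square-integrable progressive processes, by the density of simple processes and martingale convergence. So the projections converge to $\Phi$ in $L^2$. Likewise, the function equal to $\sqrt TA_j$ on $E_j$ converges to $Q(\cdot)$ in $L^2$.

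The second moments of $\Phi_t$ and $\Psi_j$ are uniformly bounded. It\^o's isometry and dominated convergence thus give, as $T\to\infty$,
\[
\sum_{j=1}^TA_j(Z_j+\Psi_jZ_j)\to\int_0^1Q(t)(I_m+\Phi_t)\,\de B_t\ \text{ in }L^2,\qquad AA^\top\to I_m,
\]
where $A=[A_0,\dots,A_T]$.

\medskip\noindent\textbf{Truncation.} Fix $T$. After multiplying by $1-\varepsilon$ and approximating in $L^2$, we may assume that each $\Psi_j$ is a $C_c^\infty$ function of $(Z_0,\dots,Z_{j-1})$, with $\alpha\E[\Psi_j\Psi_j^\top]\prec I_m$. We then replace $\Psi_jZ_j$ by $H_j(Z):=\Psi_j\,\sigma(Z_j)$. Here $Z=(Z_0,\dots,Z_T)$, and $\sigma(x)=b\tanh(x/b)$ acts entrywise, with $b$ large.

\medskip
With $H=(H_0,\dots,H_T)$, the vector $A(Z+H(Z))$ is now arbitrarily close to $U$ in $L^2$. We check the hypotheses of Lemma \ref{lem:fixed}. Since $\sigma(Z_j)$ is centered, has covariance at most $I_m$, and is independent of the earlier blocks, the matrix $\alpha\E[H(Z)H(Z)^\top]$ is block diagonal and $\Sigma\succ0$.

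The Jacobian $J=J_H(Z)$ is bounded and block lower triangular. Since $|\sigma'|\le1$, its diagonal blocks satisfy $\alpha\E[J_{jj}J_{jj}^\top]\prec I_m$ for $j\ge1$. Put
\[
\bar\Gamma=\diag(\Gamma_0,I_m,\dots,I_m),\qquad D=\diag(I_r,\lambda I_m,\dots,\lambda^TI_m).
\]
As $\lambda\to\infty$, the matrix $D^{-1}JD$ converges uniformly to the block diagonal part of $J$. Therefore
\[
D^{-1}\cT_H(D\bar\Gamma D)D^{-1}\to\diag\Big(\cT_{H_0}(\Gamma_0),\ \alpha\E[J_{11}J_{11}^\top],\ \dots,\ \alpha\E[J_{TT}J_{TT}^\top]\Big)\prec\bar\Gamma .
\]
So Lemma \ref{lem:fixed} applies with $\Gamma=D\bar\Gamma D$ and $\lambda$ large. Let $\WW$ realize the law of $Z+H(Z)$. Then $\WW A^\top(AA^\top)^{-1/2}$ has $m$ orthonormal columns, and it realizes the law of $(AA^\top)^{-1/2}A(Z+H(Z))$. These laws approximate $\Law(U)$ arbitrarily well, which proves Theorem \ref{thm:inner}.\qed

\begin{thebibliography}{HLM+26}

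\bibitem[AC15]{AC15} A.~Auffinger and W.-K.~Chen. The Parisi formula has a unique minimizer. \emph{Comm. Math. Phys.}, 335, 2015.

\bibitem[AC17]{AC17} A.~Auffinger and W.-K.~Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. \emph{Ann. Probab.}, 45, 2017.

\bibitem[AMS21]{AMS21} A.~El Alaoui, A.~Montanari, and M.~Sellke. Optimization of mean-field spin glasses. \emph{Ann. Probab.}, 49, 2021.

\bibitem[BKN18]{BKN18} P.~J.~Bickel, G.~Kur, and B.~Nadler. Projection pursuit in high dimensions. \emph{Proc. Natl. Acad. Sci. USA}, 115, 2018.

\bibitem[Bol14]{Bol14} E.~Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 325, 2014.

\bibitem[CMW20]{CMW20} M.~Celentano, A.~Montanari, and Y.~Wu. The estimation error of general first order methods. In \emph{Conference on Learning Theory}, 2020.

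\bibitem[DF84]{DF84} P.~Diaconis and D.~Freedman. Asymptotics of graphical projection pursuit. \emph{Ann. Statist.}, 12, 1984.

\bibitem[HLM+26]{HLM26} P.~Henry-Labord\`ere, G.~Loeper, O.~Mazhar, H.~Pham, and N.~Touzi. Bridging Schr\"odinger and Bass: a semimartingale optimal transport problem with diffusion control. arXiv:2603.27712, 2026.

\bibitem[HSS26]{HSS26} B.~Huang, M.~Sellke, and N.~Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416, 2026.

\bibitem[JM13]{JM13} A.~Javanmard and A.~Montanari. State evolution for general approximate message passing algorithms, with applications to spatial coupling. \emph{Inf. Inference}, 2, 2013.

\bibitem[JT16]{JT16} A.~Jagannath and I.~Tobasco. A dynamic programming approach to the Parisi functional. \emph{Proc. Amer. Math. Soc.}, 144, 2016.

\bibitem[Mon19]{Mon19} A.~Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. In \emph{IEEE Symposium on Foundations of Computer Science}, 2019.

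\bibitem[Mou23]{Mou23} J.-C.~Mourrat. Un-inverting the Parisi formula. arXiv:2308.10715, 2023.

\bibitem[MZ24]{MZ24} A.~Montanari and K.~Zhou. Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time? arXiv:2406.02970, 2024.

\bibitem[MZ26]{MZ26} A.~Montanari and K.~Zhou. Replica symmetry breaking and algorithmic thresholds in empirical risk minimization under multi-index model. arXiv:2606.28573, 2026.

\end{thebibliography}

\end{document}
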